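\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\bm{A}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\one}{\bm{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
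\newcommand{\frob}{\mathrm{F}}
\newcommand{\rom}{\textsf{\upshape ROM}}
\newcommand{\rrom}{\textsf{\upshape r-ROM}}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of universality for \\ punctured deterministic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The large-$n$ behavior of a polynomial first-order method is governed by the \emph{traffic distribution} of its input, the list of limits of its graph polynomials.
Gorini, Jones, Kunisky, and Pesenti (2026) proved that, once the all-ones direction is projected out, the traffic distribution of a delocalized matrix depends only on its values on cactus graphs.
In particular, the Walsh--Hadamard and discrete sine and cosine matrices then behave like random orthogonal matrices.

We give a short, self-contained proof of this theorem in its general, quantitative form.
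It uses elementary inductions, a longest path, and the Cauchy--Schwarz inequality to show the following:
\begin{enumerate}
\item A graph without bridges has nearly the same value as one explicit cactus, obtained by merging its 3-edge-connected vertices.
\item A graph with a bridge has negligible value.
\end{enumerate}
This gives a closed formula for the limit, and improves the known bound in the second case by a factor of $\sqrt n$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A first-order method alternates between multiplying a vector by a symmetric matrix $\bA \in \R^{n\times n}$ and applying a nonlinear function to each entry.
Most analyses of these methods use randomness in $\bA$.
However, since the work of Marinari, Parisi, and Ritort~\cite{MPR}, explicit matrices such as the sine transform have been expected to behave like random orthogonal ones.

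For polynomial nonlinearities this is a question about graphs.
If the method starts from the all-ones vector $\one$, every empirical moment of an iterate is a linear combination of the quantities $\frac1n w_\alpha(\bA)$ below.

\begin{definition}[Diagrams]
A \emph{diagram} is a finite connected multigraph, with loops allowed.
A \emph{bridge} is an edge whose deletion leaves two components, called its \emph{sides}.
A \emph{cactus} is a diagram in which each edge lies on exactly one cycle.
Cycles are simple, and include loops and pairs of parallel edges.
\end{definition}

\begin{definition}[Traffic and diagonal distributions~\cite{Male,WZF}]
For a diagram $\alpha$, let
\[
w_\alpha(\bA) = \sum_{\varphi\colon V(\alpha)\to[n]} \ \prod_{uv\in E(\alpha)} \bA[\varphi(u),\varphi(v)]\,,
\]
and let $z_\alpha(\bA)$ be the same sum over injective $\varphi$.
The \emph{traffic distribution} of a sequence $\bA=\bA^{(n)}$ is the map $\alpha\mapsto\lim_{n\to\infty}\frac1n\E\, w_\alpha(\bA)$, if these limits exist.
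The \emph{diagonal distribution} is defined in the same way using only cactuses.
\end{definition}

Let $\bPi=\bI-\frac1n\one\one^\top$.
The \emph{puncturing} of a symmetric matrix $\bH$ is $\bPi\bH\bPi$.
The \emph{random orthogonal model} (\rom) is the law of $\bQ\diag(d_1,\dots,d_n)\bQ^\top$, where $\bQ\in O(n)$ is Haar-distributed and the $d_\ell$ are uniform signs, all independent.
Its puncturing is called the \rrom.
Gorini, Jones, Kunisky, and Pesenti proved the following.

\begin{theorem}[{\cite[Theorem 5.1]{GJKP}}]
\label{thm:orthogonal}
Suppose that $\bH=\bH^{(n)}$ are symmetric orthogonal matrices with $\max_{i,j}|\bH[i,j]|\le n^{-1/2+o(1)}$.
Then $\bPi\bH\bPi$ and the \rrom{} both have a traffic distribution, and the two coincide.
\end{theorem}

\noindent
They deduce it from a quantitative universality theorem for matrices that need not be orthogonal~\cite[Theorem 5.3]{GJKP}.
We give a short proof of both statements under their original hypotheses; the general one is Theorem~\ref{thm:main} below.
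The treelike AMP algorithm of~\cite{GJKP} is a separate result, which we do not revisit.

\subsection{Our contributions: One cactus for each diagram}
\label{sec:contributions}

The argument becomes short once the limit is written down explicitly.

\begin{definition}[Cactus quotient]
Two vertices of a diagram $\alpha$ are \emph{equivalent}, written $s\sim t$, if they remain connected whenever at most two edges are deleted.
We write $\bar\alpha$ for the diagram obtained by merging each equivalence class into one vertex and keeping all edges.
\end{definition}

\noindent
If $\alpha$ is bridgeless, then $\bar\alpha$ is a cactus (Lemma~\ref{lem:quotient}).
For a delocalized $\bH$ with diagonal distribution $\cD$, we will prove that
\begin{equation}
\label{eq:limit}
\lim_{n\to\infty}\frac1n w_\alpha(\bPi\bH\bPi)=
\begin{cases}
\cD(\bar\alpha) & \text{if $\alpha$ is bridgeless,}\\
0 & \text{otherwise.}
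\end{cases}
\end{equation}
In particular, the common traffic distribution in Theorem~\ref{thm:orthogonal} is
\begin{equation}
\label{eq:rom}
\cD_*(\alpha)=
\begin{cases}
1 & \text{if $\alpha$ is bridgeless and every cycle of $\bar\alpha$ has even length,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

The main step is an induction on bridgeless diagrams in which each edge may carry a different matrix.
Loops and vertices of degree two are absorbed into these matrices.
When none remain, the end of a longest path supplies an edge $st$ with $s\sim t$.
One application of Cauchy--Schwarz shows that the labelings with $\varphi(s)\ne\varphi(t)$ contribute little, so we merge $s$ with $t$ and repeat.

\subsection{Related work}
\label{sec:related}

\paragraph{The original proof.}
The only earlier proof that we know is that of~\cite{GJKP}, and we keep several of its ideas.
These are the evaluation of cactuses on orthogonal matrices, the replacement of $\bH$ by its puncturing one edge at a time, Cauchy--Schwarz across a splitting of the diagram along a path, and induction over bridges~\cite[Sections 5.1, 5.4, 5.5, and 5.6, respectively]{GJKP}.

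The rest of its machinery is not needed here.
The longest path replaces the ear and open cactus decompositions.
Proposition~\ref{prop:edge} replaces the repeated lifts of diagrams, the pruning procedure for puncturing, and the vertex splitting for bridges.
Formula~\eqref{eq:limit} replaces the recursive M\"obius inversion that characterizes the limit through equations in both $w$ and $z$.

\paragraph{Bounds on graph polynomials.}
The proof in~\cite{GJKP} imports a norm bound for bridgeless diagrams from Bai and Silverstein~\cite[Theorems A.31 and A.32]{BS}.
Our Lemma~\ref{lem:boundary} is a version of that bound with several output vertices, close to the estimate of Mingo and Speicher~\cite{MS} for input-output graphs.
We prove it directly by deleting one edge at a time.

\paragraph{Cactus quotients.}
The graph $\bar\alpha$ is the classical cactus representation of two-edge cuts~\cite{DKL}.
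Au and Male~\cite[Corollaries 2.7 and 2.9]{AM} showed that 3-edge-connected vertices can be merged in the limiting traffic space of unitarily invariant matrices.
There the cactus property is the starting point, whereas we prove an approximate merging rule at finite $n$ and deduce the cactus property from it.
Our use of a longest path is the classical argument that minimum degree three forces a cycle with a chord, which answers a question of P\'osa; see the survey~\cite{Gould}.

\paragraph{Semi-random matrices.}
Dudeja, Lu, and Sen~\cite{DLS} and Wang, Zhong, and Fan~\cite{WZF} proved universality for delocalized matrices conjugated by random signs or signed permutations.
The matrices that we place on edges are the diagonal monomials of~\cite{WZF}.
Absorbing loops and vertices of degree two into such monomials is a standard reduction in that setting.

\subsection{Organization of the paper}

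Section~\ref{sec:prelims} fixes notation and records basic facts about cactuses.
Section~\ref{sec:bounds} bounds a graph polynomial in terms of the matrix on a single edge.
Section~\ref{sec:universality} states the general theorem, derives Theorem~\ref{thm:orthogonal} from it, and then proves it.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Matrices and weighted diagrams}

We write $\|\bM\|$ for the operator norm, $\|\bM\|_\frob$ for the Frobenius norm, and $\|\bM\|_{\max}$ for the largest absolute value of an entry.
The diagonal part of $\bM$ is $\Delta(\bM)$, and it satisfies $\|\Delta(\bM)\|\le\|\bM\|$.
Constants in $O_\alpha(\cdot)$ depend only on $\alpha$.

In a \emph{weighted diagram}, each edge $e$ has an orientation $(u,v)$ and a \emph{weight} $\bM_e\in\R^{n\times n}$, not necessarily symmetric.
For a labeling $\varphi\colon V(\alpha)\to[n]$, put $\bM_e[\varphi]=\bM_e[\varphi(u),\varphi(v)]$.
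Reversing $e$ and transposing $\bM_e$ does not change this number, so we orient edges as convenient.
If $\alpha$ has a root $r$, define $\bw_\alpha\in\R^n$ by
\begin{equation}
\label{eq:vector}
\bw_\alpha[i]=\sum_{\varphi\,:\,\varphi(r)=i}\ \prod_{e\in E(\alpha)}\bM_e[\varphi]\,.
\end{equation}
We write $\bw_\alpha(\bM)$ when all weights equal a symmetric matrix $\bM$, so that $w_\alpha(\bM)=\langle\one,\bw_\alpha(\bM)\rangle$.

\subsection{Quotients of diagrams}

A \emph{quotient} of $\alpha$ is obtained by merging vertices, keeping all edges, weights, and the root.
Merging just $s$ and $t$ gives the quotient $\alpha/st$.
Passing to a quotient restricts the sum~\eqref{eq:vector} to labelings that agree on merged vertices.

\begin{lemma}
\label{lem:quotient}
Let $\alpha$ be bridgeless.
\begin{enumerate}
\item Every quotient of $\alpha$ is bridgeless, and equivalent vertices have equivalent images in it.
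\item If $s\sim t$, then $\overline{\alpha/st}=\bar\alpha$.
\item If $\alpha$ is not a cactus, then it has two distinct equivalent vertices.
\item $\bar\alpha$ is a cactus.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete at most two edges from $\alpha$.
Merging vertices cannot disconnect anything in what remains, which gives~1.
Merging equivalent vertices cannot join two components either, so it creates no new equivalences.
This gives~2, and shows that distinct vertices of $\bar\alpha$ are inequivalent.
Hence~4 follows from~1 and~3.

For~3, some edge lies on two different cycles $C$ and $C'$.
Then $C'$ has at least two vertices on $C$ and an edge outside $C$, so it contains a path that joins two distinct vertices of $C$ and uses no edge of $C$.
With the two arcs of $C$, this makes three edge-disjoint paths between these vertices.
\end{proof}

\subsection{Cactus matrices}
\label{sec:cactus-matrices}

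Fix a symmetric matrix $\bH$.
For a rooted cactus $\sigma$, let $\bD_\sigma=\diag(\bw_\sigma(\bH))$; the cactus with no edges gives $\bI$.
Let $\cM$ be the set of all products
\begin{equation}
\label{eq:product}
\bM=\bD_{\sigma_0}\bH\bD_{\sigma_1}\bH\cdots\bH\bD_{\sigma_k}\,,\qquad k\ge0\,.
\end{equation}
For $k\ge1$ these are the \emph{open cactus} matrices of~\cite{GJKP}: they describe a path of length $k$ with $\sigma_0,\dots,\sigma_k$ hanging from its vertices.
Merging the two ends of this path into a root gives a cactus $\tau$ with
\begin{equation}
\label{eq:closing}
\bD_\tau=\Delta(\bM)\,.
\end{equation}
Every rooted cactus $\tau$ with an edge arises in this way from smaller cactuses, by opening a cycle at the root.

The set $\cM$ contains $\bH$ and is closed under transposition.
It is closed under $\Delta$ by~\eqref{eq:closing}.
It is also closed under products, since gluing two cactuses at their roots multiplies their diagonal matrices.
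If $\|\bH\|\le1$, induction using~\eqref{eq:closing} shows that all members of $\cM$ have norm at most~$1$.

\section{Bounding a Graph Polynomial by One Edge}
\label{sec:bounds}

This section shows that a bridgeless diagram is small as soon as one of its weights is small.
A small Frobenius norm suffices on any edge, and small entries suffice on edges of the following kind.

\begin{definition}[Anchored edge]
\label{def:anchored}
A non-loop edge $st$ of a rooted diagram $\alpha$ is \emph{anchored} if it lies on a cycle $C$ such that $s$, $t$, and the root belong to one component of $\alpha-E(C)$.
\end{definition}

\noindent
In that case $s\sim t$, because the two arcs of $C$ and an $s$--$t$ path in $\alpha-E(C)$ are edge-disjoint.

\begin{proposition}[One-edge bounds]
\label{prop:edge}
Let $\alpha$ be a rooted bridgeless weighted diagram.
Let $e=st$ be an edge with weight $\bX$, and suppose that all other weights have operator norm at most~$1$.
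Then:
\begin{enumerate}
\item[(a)] $\|\bw_\alpha\|_2\le\|\bX\|_\frob$.
\item[(b)] If $e$ is anchored, then $\|\bw_\alpha\|_2\le\sqrt n\,\|\bX\|_{\max}$.
\end{enumerate}
\end{proposition}

Both parts come from a bound on sums in which the labels of some vertices are held fixed.

\begin{lemma}
\label{lem:boundary}
Let $\alpha$ be a weighted diagram with root $r$ and weights of operator norm at most~$1$.
Let $S\subseteq V(\alpha)$ be a nonempty set that meets both sides of every bridge.
For $\bx\in\R^n$ and $\psi\colon S\to[n]$, define
\[
F(\psi)=\sum_{\varphi\,:\,\varphi|_S=\psi}\bx[\varphi(r)]\prod_{e\in E(\alpha)}\bM_e[\varphi]\,.
\]
Then $\|F\|_2\le\|\bx\|_2$, where $\|F\|_2^2=\sum_\psi F(\psi)^2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:edge} from Lemma~\ref{lem:boundary}]
It suffices to bound $\langle\bx,\bw_\alpha\rangle$ for every unit vector $\bx$.

(a) Since $\alpha$ is bridgeless, $\alpha-e$ is connected and each of its bridges separates $s$ from $t$.
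Apply the lemma to $\alpha-e$ with $S=\{s,t\}$, where $s=t$ is allowed.
By Cauchy--Schwarz,
\[
\langle\bx,\bw_\alpha\rangle=\sum_{\psi\colon S\to[n]}\bX[\psi(s),\psi(t)]\,F(\psi)\le\|\bX\|_\frob\,.
\]

(b) Let $C$ be as in Definition~\ref{def:anchored}, and let $\beta$ be the component of $\alpha-E(C)$ that contains $s$, $t$, and the root.
Let $\gamma$ be the union of the path $C-e$ and all the other components.
Every component meets $C$, so $\gamma$ is connected.
The edges of $\beta$ and $\gamma$ partition those of $\alpha-e$, and $S=V(\beta)\cap V(\gamma)$ contains $s$ and $t$.

If a side of a bridge of $\beta$ or $\gamma$ missed $S$, then no other edge of $\alpha$ would leave that side, and $\alpha$ would have a bridge.
So the lemma applies to both subgraphs.
Use the root of $\alpha$ and the vector $\bx$ for $\beta$, and the root $s$ and the vector $\one$ for $\gamma$.
The resulting functions satisfy $\|F_\beta\|_2\le1$ and $\|F_\gamma\|_2\le\sqrt n$.
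Once the labels on $S$ are fixed, the sum over the other labels factors, so
\[
\langle\bx,\bw_\alpha\rangle=\sum_{\psi\colon S\to[n]}\bX[\psi(s),\psi(t)]\,F_\beta(\psi)\,F_\gamma(\psi)\le\sqrt n\,\|\bX\|_{\max}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
We use induction on the number of edges.
If there are none, then $S=\{r\}$ and $F=\bx$.
Otherwise, choose $s\in S$ as far from $r$ as possible.
We remove an edge $e$ at $s$, oriented as $(s,u)$, to obtain a pair $(\alpha',S')$ that satisfies the hypothesis and whose function $F'$ has $\|F\|_2\le\|F'\|_2$.

\medskip\noindent
\emph{Case 1: some edge $e$ at $s$ is not a bridge.}
Put $\alpha'=\alpha-e$ and $S'=S\cup\{u\}$.
A bridge of $\alpha'$ is either a bridge of $\alpha$ with the same sides, or it separates $s$ from $u$.
So $S'$ meets both of its sides.
We have
\[
F(\psi)=
\begin{cases}
\bM_e[\psi(s),\psi(u)]\,F'(\psi) & \text{if $u\in S$,}\\[1mm]
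\sum_{j}\bM_e[\psi(s),j]\,F'(\psi,u\mapsto j) & \text{if $u\notin S$.}
\end{cases}
\]
The rows of $\bM_e$ have length at most~$1$.
Thus $F(\psi)^2$ is at most $F'(\psi)^2$ in the first line, and at most $\sum_jF'(\psi,u\mapsto j)^2$ in the second.
Now sum over $\psi$.

\medskip\noindent
\emph{Case 2: every edge at $s$ is a bridge.}
None of these bridges leads away from $r$, since its far side would contain a vertex of $S$ farther from $r$ than $s$.
Hence $s\ne r$, and $s$ lies on a single edge $e$.
Delete $s$ and $e$ to get $\alpha'$, and put $S'=(S\setminus\{s\})\cup\{u\}$.
The hypothesis persists because $s$ and $u$ are on the same side of every other bridge.
For $\psi\colon S\setminus\{s\}\to[n]$, we have
\[
F(\psi,s\mapsto i)=
\begin{cases}
\bM_e[i,\psi(u)]\,F'(\psi) & \text{if $u\in S$,}\\[1mm]
\sum_{j}\bM_e[i,j]\,F'(\psi,u\mapsto j) & \text{if $u\notin S$.}
\end{cases}
\]
Square, sum over $i$ using $\|\bM_e\|\le1$, and then sum over $\psi$.
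\end{proof}

\section{Universality for Punctured Matrices}
\label{sec:universality}

From now on, $\bH\in\R^{n\times n}$ is symmetric, $\bA=\bPi\bH\bPi$, and $\cM$ is as in Section~\ref{sec:cactus-matrices}.

\begin{assumption}[{\cite[Assumption 5.2]{GJKP}}]
\label{ass:main}
For $\eps>0$, consider the conditions
\begin{alignat}{2}
\|\bH\|&\le1\,,&&\label{eq:norm}\\
\|\bM-\Delta(\bM)\|_{\max}&\le\eps&\qquad&\text{for all $\bM\in\cM$,}\label{eq:offdiag}\\
\|\bPi\bw_\sigma(\bH)\|_2&\le\eps\sqrt n&\qquad&\text{for all rooted cactuses $\sigma$.}\label{eq:flat}
\end{alignat}
\end{assumption}

\begin{theorem}[Universality]
\label{thm:main}
Suppose that~\eqref{eq:norm} and~\eqref{eq:offdiag} hold.
Let $\alpha$ be a diagram and $\bN\in\{\bH,\bA\}$.
\begin{enumerate}
\item If $\alpha$ is bridgeless, then $\frac1n|w_\alpha(\bN)-w_{\bar\alpha}(\bH)|\le O_\alpha(\eps+n^{-1/2})$.
\item If $\alpha$ is bridgeless and not a cactus, then $\frac1n|z_\alpha(\bN)|\le O_\alpha(\eps+n^{-1/2})$.
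\item If $\alpha$ has $b\ge1$ bridges and~\eqref{eq:flat} also holds, then $\frac1n|w_\alpha(\bA)|\le O_\alpha\big(\frac1n(1+\eps\sqrt n)^{b+1}\big)$.
\end{enumerate}
Consequently, if a sequence $\bH=\bH^{(n)}$ satisfies all three conditions with $\eps=n^{-1/2+o(1)}$ and has diagonal distribution $\cD$, then the traffic distribution of $\bA$ exists and is given by~\eqref{eq:limit}.
\end{theorem}

\paragraph{Comparison with the original statement.}
Part~2 is the first assertion of~\cite[Theorem 5.3]{GJKP}; for $\eps=o(1)$ it gives what is called there the weak cactus property.
Part~3 is the second assertion, with $1/n$ in place of $1/\sqrt n$ and with an explicit exponent.
The last sentence is the final assertion, with a formula for the limit.
Part~1 is an addition.

\subsection{The orthogonal case}

We first check that the general theorem covers orthogonal matrices.

\begin{lemma}
\label{lem:orthogonal}
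Let $\bH$ be symmetric and orthogonal, and let $\eta=\|\bH\|_{\max}$.
For a rooted cactus $\tau$, we have $\bD_\tau=\bI$ if all cycles of $\tau$ are even, and $\|\bD_\tau\|\le\eta$ otherwise.
Moreover, all of Assumption~\ref{ass:main} holds with $\eps=\eta$.
\end{lemma}

\begin{proof}
The first claim is clear if $\tau$ has no edges.
Otherwise write $\bD_\tau=\Delta(\bM)$ as in~\eqref{eq:product} and~\eqref{eq:closing}.
The cycles of $\tau$ are those of the $\sigma_i$ and one of length $k$.
By induction, $\|\bM\|\le\eta$ if some $\sigma_i$ has an odd cycle, and $\bM=\bH^k$ if none does.
As $\bH^2=\bI$ and $\|\Delta(\bH)\|\le\eta$, the first claim follows, and it implies~\eqref{eq:flat}.
It also shows that each member of $\cM$ is $\bI$, is $\bH$, or has norm at most $\eta$, which gives~\eqref{eq:offdiag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orthogonal} from Theorem~\ref{thm:main}]
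Let $\bH$ be any symmetric orthogonal matrix, and put $\theta=\sqrt n\,\|\bH\|_{\max}\ge1$.
For a diagram $\alpha$ with $b\ge0$ bridges, Lemma~\ref{lem:orthogonal} and parts~1 and~3 of Theorem~\ref{thm:main} give
\begin{equation}
\label{eq:rate}
\Big|\frac1n w_\alpha(\bA)-\cD_*(\alpha)\Big|\le O_\alpha\Big(\frac{\theta^{b+1}}{\sqrt n}\Big)\,,
\end{equation}
with $\cD_*$ as in~\eqref{eq:rom}.
This tends to zero when $\theta\le n^{o(1)}$.

For the \rom, we have $\bH[i,j]=\sum_\ell d_\ell\,\bQ[i,\ell]\bQ[j,\ell]$, and each row of $\bQ$ is a uniformly random unit vector.
Khintchine's inequality for the signs therefore gives, for each integer $k\ge1$,
\[
\E\,\bH[i,j]^{2k}\le O_k(1)\,\E\Big(\sum_\ell\bQ[i,\ell]^2\bQ[j,\ell]^2\Big)^k\le O_k(1)\sum_\ell\E\,\bQ[i,\ell]^{2k}\le O_k(n^{1-k})\,.
\]
Here we bounded the inner sum by $\max_\ell\bQ[i,\ell]^2$ and used $\E\,\bQ[i,\ell]^{2k}\le(2k-1)!!\,n^{-k}$.
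Summing over $i$ and $j$ yields $\E\,\theta^{2k}\le O_k(n^3)$.
Taking $2k=8(b+1)$ and applying Jensen's inequality, we get $\E\,\theta^{b+1}\le O_b(n^{3/8})$.
So~\eqref{eq:rate} tends to zero in expectation, and the \rrom{} also has traffic distribution $\cD_*$.
\end{proof}

\subsection{Main step: Merging equivalent vertices}

\begin{proposition}
\label{prop:merge}
Assume~\eqref{eq:norm} and~\eqref{eq:offdiag}.
For every rooted bridgeless diagram $\alpha$ with weights in $\cM$,
\[
\|\bw_\alpha-\bw_{\bar\alpha}\|_2\le|V(\alpha)|\,\eps\sqrt n\,.
\]
\end{proposition}

\begin{proof}
Recall that $\bw_{\bar\alpha}$ is the sum~\eqref{eq:vector} restricted to labelings that are constant on equivalence classes.
We use induction on $|V(\alpha)|+|E(\alpha)|$.
If $\alpha$ has one vertex, then $\bar\alpha=\alpha$.
Otherwise, use the first of the following cases that applies.

\medskip\noindent
\emph{Case 1: some vertex $v$ has a loop.}
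Let $\bM$ be its weight, and let $\bM'$ be the weight of a non-loop edge $(v,u)$.
Delete the loop and replace $\bM'$ by $\Delta(\bM)\bM'\in\cM$.
This changes neither the relation $\sim$ nor the contribution of any labeling.
So $\bw_\alpha$ and $\bw_{\bar\alpha}$ are unchanged, and induction applies.

\medskip\noindent
\emph{Case 2: some non-root vertex $v$ has degree two.}
Let its edges be $(u,v)$ and $(v,u')$, with weights $\bM$ and $\bM'$.
Replace $v$ and these edges by one edge $(u,u')$, possibly a loop, with weight $\bM\bM'\in\cM$.
The diagram stays bridgeless, and $\sim$ is unchanged on the remaining vertices.
The vertex $v$ was alone in its class, so its label was summed freely in both $\bw_\alpha$ and $\bw_{\bar\alpha}$.
Again both vectors are unchanged, and induction applies.

\medskip\noindent
\emph{Case 3: neither of the above.}
As $\alpha$ is bridgeless, every non-root vertex now has degree at least three.
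Let $v_0v_1\cdots v_k$ be a longest path starting at the root $v_0$, and put $s=v_k$.
Every edge at $s$ ends on this path.
So, besides the last edge of the path, $s$ has two further edges $e'=sv_i$ and $e=sv_j$ with $i\le j<k$.
Put $t=v_j$, and let $C$ be the cycle formed by $v_j\cdots v_k$ and $e$.
The path $v_0\cdots v_j$ and the edge $e'$ connect the root to $t$ and $s$ without using an edge of $C$.
Hence $e$ is anchored, and $s\sim t$.

The difference $\bw_\alpha-\bw_{\alpha/st}$ is the sum over labelings with $\varphi(s)\ne\varphi(t)$.
This is the vector of $\alpha$ with the weight $\bM_e$ replaced by $\bM_e-\Delta(\bM_e)$.
By Proposition~\ref{prop:edge}(b) and~\eqref{eq:offdiag},
\[
\|\bw_\alpha-\bw_{\alpha/st}\|_2\le\eps\sqrt n\,.
\]
By Lemma~\ref{lem:quotient}, $\alpha/st$ is bridgeless and has cactus quotient $\bar\alpha$.
It has one vertex fewer than $\alpha$, so induction and the triangle inequality finish the proof.
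\end{proof}

\subsection{Puncturing and bridges}

Assume~\eqref{eq:norm} and~\eqref{eq:offdiag}, and put $\delta=1+\eps\sqrt n$.
With $\bP=\frac1n\one\one^\top$, we have $\bH-\bA=\bP\bH+\bPi\bH\bP$.
Both terms have rank and norm at most one, so $\|\bH-\bA\|_\frob\le2$.

Let $\alpha$ be rooted and bridgeless, and change its weights from $\bH$ to $\bA$ one at a time.
By Proposition~\ref{prop:edge}(a), each change moves $\bw_\alpha$ by at most~$2$.
Together with Proposition~\ref{prop:merge}, this gives
\begin{equation}
\label{eq:bridgeless}
\|\bw_\alpha(\bN)-\bw_{\bar\alpha}(\bH)\|_2\le2|E(\alpha)|+|V(\alpha)|\,\eps\sqrt n\le O_\alpha(\delta)\qquad\text{for }\bN\in\{\bH,\bA\}\,.
\end{equation}
We now deduce that the vector of every diagram is close to a multiple of $\one$.

\begin{lemma}
\label{lem:bridges}
Assume~\eqref{eq:norm}, \eqref{eq:offdiag}, and~\eqref{eq:flat}.
If $\alpha$ is a rooted diagram with $b\ge0$ bridges, then $\|\bPi\bw_\alpha(\bA)\|_2\le O_\alpha(\delta^{b+1})$.
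\end{lemma}

\begin{proof}
We use induction on $b$.
For $b=0$, combine~\eqref{eq:bridgeless} with~\eqref{eq:flat} for the cactus $\bar\alpha$.

For $b\ge1$, let $\gamma$ be the component of the root after all bridges are deleted; it is bridgeless.
The rest of $\alpha$ consists of diagrams $\beta_1,\dots,\beta_m$ with $m\ge1$, where $\beta_j$ is joined to a vertex $u_j$ of $\gamma$ by a bridge and is rooted at the other end of that bridge.
If $\beta_j$ has $b_j$ bridges, then $\sum_j(b_j+1)=b$.

Summing over the labels of $\beta_j$ leaves the factor $\by_j[\varphi(u_j)]$, where $\by_j=\bPi\bH\bPi\,\bw_{\beta_j}(\bA)$.
By induction, $\|\by_j\|_2\le O_\alpha(\delta^{b_j+1})$.
Thus $\bw_\alpha(\bA)$ is the vector of the bridgeless diagram obtained from $\gamma$ by adding, for each $j$, a loop at $u_j$ with weight $\diag(\by_j)$.
The operator and Frobenius norms of this weight are at most $\|\by_j\|_2$.
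After rescaling the loops, Proposition~\ref{prop:edge}(a) applied to one of them gives
\[
\|\bw_\alpha(\bA)\|_2\le\prod_{j=1}^m\|\by_j\|_2\le O_\alpha(\delta^{b})\,.\qedhere
\]
\end{proof}

\subsection{Completing the argument\texorpdfstring{: Proof of Theorem~\ref{thm:main}}{}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part~1, root $\alpha$ anywhere, take the inner product with $\frac1n\one$, and use~\eqref{eq:bridgeless}.

For part~2, Lemma~\ref{lem:quotient} provides distinct vertices $s\sim t$.
The indicator that $\varphi$ is injective is the product of $1-\mathbf 1_{\varphi(u)=\varphi(v)}$ over all pairs $\{u,v\}$ of distinct vertices.
Expanding every factor except the one for $\{s,t\}$ gives
\[
z_\alpha(\bN)=\sum_{T}(-1)^{|T|}\big(w_{\alpha_T}(\bN)-w_{\alpha_T/st}(\bN)\big)\,,
\]
where $T$ ranges over sets of pairs other than $\{s,t\}$, and $\alpha_T$ is obtained by merging each pair in $T$.
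By Lemma~\ref{lem:quotient}, the diagrams $\alpha_T$ and $\alpha_T/st$ are bridgeless and have the same cactus quotient.
Part~1 therefore bounds each difference by $n\cdot O_\alpha(\eps+n^{-1/2})$.

For part~3, let $\beta$ and $\beta'$ be the sides of a bridge, rooted at its ends.
They have $b-1$ bridges in total, so Lemma~\ref{lem:bridges} gives
\[
|w_\alpha(\bA)|=\big|\big\langle\bPi\bw_\beta(\bA),\,\bH\,\bPi\bw_{\beta'}(\bA)\big\rangle\big|\le O_\alpha(\delta^{b+1})\,.
\]

Finally, if $\eps=n^{-1/2+o(1)}$, then the bounds in parts~1 and~3 tend to zero, which proves~\eqref{eq:limit}.
\end{proof}

\end{document}
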